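\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Focusing mean field games with large prescribed mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ergodic mean field game
\[
-\Delta u+H(\nabla u)=\lambda+V(x)-m^\alpha,\quad
-\Delta m-\operatorname{div}(m\nabla H(\nabla u))=0,\quad \int m=\mu
\]
on the flat $N$-dimensional torus, where $H$ is convex and homogeneous of
degree $\gamma>1$. When $\alpha$ lies between the mass critical exponent
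$\gamma'/N$ and the Sobolev exponent, solutions are known to exist for small
$\mu$. We show that smallness is not needed. For an arbitrary potential there
are infinitely many solutions for almost every $\mu>0$, and for every $\mu>0$
if $H(p)=|p|^2/2$. At the mass critical exponent there is a solution for
almost every $\mu>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the solvability of the system
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+H(\nabla u)=\lambda+V(x)-m^\alpha&\text{in }\T,\\
-\Delta m-\operatorname{div}\bigl(m\nabla H(\nabla u)\bigr)=0&\text{in }\T,\\
m>0,\qquad \int_\T m=\mu,
\end{cases}
\end{equation}
where $\T=\R^N/\mathbb Z^N$, $N\ge1$, $\alpha>0$ and $V$ is H\"older
continuous. The Hamiltonian $H\in C^1(\R^N)$ is convex, positive away from the
origin and positively homogeneous of degree $\gamma>1$; the model is
$H(p)=|p|^\gamma/\gamma$. The mass $\mu>0$ is given. The unknowns are
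$\lambda\in\R$, $u\in C^2(\T)$ and $m\in\bigcap_{s<\infty}W^{1,s}(\T)$.

\medskip

In the theory of Lasry and Lions \cite{LL}, \eqref{mfg} describes the long time
equilibria of a population with density $m$. The coupling is \emph{focusing}:
the agents are rewarded for gathering. If $m$ is normalized to be a probability
density, the coupling becomes $\mu^\alpha m^\alpha$, so a large mass means a
strong attraction. For $H(p)=|p|^2/2$ the density is a multiple of $e^{-u}$,
and \eqref{mfg} says that $v=\sqrt m$ is a positive normalized solution of a
Schr\"odinger equation:
\begin{equation}\label{nls}
-2\Delta v+\lambda v+V(x)v=v^{2\alpha+1}\ \text{ in }\T,\qquad\int_\T v^2=\mu .
\end{equation}

The problem is variational, and the energy of a solution is
\[
\mathcal E=(\gamma-1)\int_\T mH(\nabla u)+\int_\T Vm-\frac1{\alpha+1}\int_\T m^{\alpha+1}.
\]
Let $r:=\gamma'=\gamma/(\gamma-1)$. Scaling separates the \emph{subcritical}
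regime $\alpha<r/N$, the \emph{critical} regime $\alpha=r/N$ and the
\emph{supercritical} regime $r/N<\alpha<\alpha^*$. Here $\alpha^*$ is the
Sobolev exponent, equal to $r/(N-r)$ if $r<N$ and to $+\infty$ otherwise. The
energy functional is unbounded from below for large $\mu$ in the critical
regime, and for all $\mu$ in the supercritical one.

\medskip

The basic existence theorem is due to Cirant \cite{C}. It gives a solution for
every mass in the subcritical regime, and for $r/N\le\alpha<\alpha^*$ under a
smallness condition on the coupling, that is, on $\mu$. Again for weak
couplings, Cirant, Cosenza and Verzini \cite{CCV} found local minimizers of the
Neumann problem up to the Sobolev exponent. In $\R^N$, ground states were
studied by Cesaroni and Cirant \cite{CC} in the subcritical regime, and by
Cirant, Kong, Wei and Zeng \cite{CKWZ} in the critical regime below a threshold
mass.

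For Schr\"odinger equations and quadratic games, Pellacci, Pistoia, Vaira and
Verzini \cite{PPVV} built concentrating solutions with the mass as the
perturbation parameter. Huang, Pistoia, Troestler and Wang \cite{HPTW} carried
this over to cubic systems; see also \cite{HLLW} for several peaks and
\cite{GGYY} for a degree count in the critical regime. The supercritical
solutions of \cite{PPVV,HPTW} have small mass too. With Dirichlet conditions
such a restriction can be necessary. In a ball there are no positive solutions
of large mass in the critical and supercritical regimes \cite{NTV}, and in any
bounded domain a bound on the Morse index bounds the mass \cite{PV}.

To our knowledge it has remained open whether the smallness condition of
\cite{C} can be removed on the torus, even for \eqref{nls} with a general
potential. Our answer is the following.

\begin{theorem}\label{main}
Let $H$ and $V$ be as above.
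\begin{enumerate}
\item In the supercritical regime $r/N<\alpha<\alpha^*$:
\begin{itemize}
\item[(i)] for almost every $\mu>0$, problem \eqref{mfg} has a sequence of
solutions along which $\mathcal E\to+\infty$ and $\int m^{\alpha+1}\to+\infty$;
\item[(ii)] if $H(p)=|p|^2/2$, this holds for every $\mu>0$.
\end{itemize}
\item In the critical regime $\alpha=r/N$, problem \eqref{mfg} has a solution
for almost every $\mu>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus there is no existence threshold anywhere in the range
$r/N\le\alpha<\alpha^*$. By (1)(ii), if the power $2\alpha+1$ is larger than
$1+4/N$ and Sobolev subcritical, then \eqref{nls} has infinitely many positive
solutions for every potential and every mass. This includes the cubic equation
in dimension three.
\end{remark}

\begin{remark}
We take from \cite{PPVV,HPTW} the idea that the mass selects the width of a
spike. In the supercritical regime a spike of small mass is narrow, and the
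potential is then a lower order term. We use this with $k$ spikes of mass
$\mu/k$ each, and let $k\to\infty$ with $\mu$ fixed. The energy of one spike
diverges, while the total contribution of $V$ is at most $\mu\|V\|_\infty$.
Hence $V$ cannot close the gap between the levels of $k$ and $k+1$ spikes. For
semilinear equations, diverging numbers of spikes appear in the work of Lin, Ni
and Wei \cite{LNW}, and Ackermann and Weth \cite{AW} shared a prescribed mass
among many bumps for periodic potentials in $\R^N$.
\end{remark}

\begin{remark}
The reductions in \cite{PPVV,HPTW} need a non-degenerate limit profile, which
we do not have for a general $H$. Our substitute is Theorem \ref{loc}: distant
spikes interact exponentially weakly, whatever their number and shape. The
other tools are adapted from known ones, namely Toland's duality \cite{T}, the
formal barycenters of Bahri and Coron \cite{BC} as used by Djadli and Malchiodi
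\cite{DM}, and Struwe's monotonicity trick \cite{S}. Combining this trick with
Morse index bounds in the style of \cite{LS} is an idea that we take from
\cite{BCJS}.
\end{remark}

\begin{remark}
We do not know whether the null sets of masses in (1)(i) and (2) can be
removed. We do not describe the shape of the solutions, and we do not treat
$\alpha\ge\alpha^*$.
\end{remark}

Section \ref{s2} contains the interaction estimate. In Section \ref{s3} we
prove parts (1)(i) and (2) of Theorem \ref{main}, and in Section \ref{s4} part
(1)(ii). Appendix \ref{app} contains a gradient bound.

\medskip

\emph{Notation:} We always assume $r/N\le\alpha<\alpha^*$ and set
\[
q:=1+\frac1\alpha,\qquad \beta:=rq-N\in(0,r],\qquad \tau:=\frac N{rq}\in(0,1).
\]
The critical regime is $\beta=r$. We write $\cH u:=-\Delta u+H(\nabla u)$ and
$\T_R:=\R^N/R\mathbb Z^N$. The set of bounded nonnegative functions is
$L^\infty_+$, and $\mathcal W:=\bigcap_{s<\infty}W^{2,s}$. Differential
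inequalities hold almost everywhere.

\section{The ergodic constant of a sum of distant wells}\label{s2}

For $g\in L^\infty(\T_R)$, let $\Lambda(g)=\Lambda_R(g)$ be the unique number
for which
\begin{equation}\label{hj}
\cH u+g=\Lambda(g)\quad\text{in }\T_R
\end{equation}
has a solution $u\in\mathcal W$. This section is devoted to the following
estimate.

\begin{theorem}\label{loc}
There are $w,c,C_0,L_0>0$, depending only on $N,H,\alpha$, such that for every
$L\ge L_0$:
\begin{itemize}
\item[(i)] there is $G$ with $0\le G\le C_0\one_{B_L}$, $\int G^q=1$ and
$\Lambda_R(G)\ge w-e^{-cL}$ for all $R\ge4L$;
\item[(ii)] if $R\ge4L$, $g\in L^\infty_+(\T_R)$ and $\int_{B_L(x)}g^q\le1$
for all $x$, then $\Lambda_R(g)\le w+e^{-cL}$.
\end{itemize}
\end{theorem}

\subsection{Preliminaries}

The solution of \eqref{hj} exists, is unique up to an additive constant, and
satisfies
\begin{equation}\label{grad}
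\|\nabla u\|_\infty\le C\|g\|_\infty^{1/\gamma},\qquad C=C(N,H);
\end{equation}
see Appendix \ref{app}. Since the drift $\nabla H(\nabla u)$ is bounded, the
equation $\Delta\rho+\operatorname{div}(\rho\nabla H(\nabla u))=0$ has a unique
solution $\rho=\rho[g]$ with $\int\rho=1$. It is positive and lies in $W^{1,s}$
for all $s<\infty$ \cite[Chapter II]{B}. We shall use five properties.

\smallskip\noindent\emph{Comparison.}
Let $\varphi\in\mathcal W$ satisfy $\cH\varphi+h\le\lambda$. By convexity,
$z=\varphi-u$ satisfies
$-\Delta z+\nabla H(\nabla u)\cdot\nabla z+h-g\le\lambda-\Lambda(g)$.
Integrating against $\rho[g]$ we obtain
\begin{equation}\label{conv}
\Lambda(h)\ge\Lambda(g)+\int(h-g)\rho[g],\qquad\text{and}\qquad
\cH\varphi+g\le\lambda\ \Longrightarrow\ \Lambda(g)\le\lambda .
\end{equation}
In particular $\Lambda$ is nondecreasing and
$|\Lambda(h)-\Lambda(g)|\le\|h-g\|_\infty$. Also $\Lambda(0)=0$.

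\smallskip\noindent\emph{Test densities.}
Let $H^*$ be the Legendre transform of $H$, so that $H^*(v)\le C|v|^r$. Testing
\eqref{hj} with a Lipschitz probability density $\chi$ gives
\begin{equation}\label{test}
\Lambda(g)\ge\int g\chi-\int_{\{\chi>0\}}\chi H^*(-\nabla\chi/\chi).
\end{equation}
If $\chi$ is a multiple of $(1-|x|/s)_+^r$ and $R>2s$, this yields
\begin{equation}\label{ball}
\Lambda_R(a\one_{B_s})\ge a-Cs^{-r}.
\end{equation}

\smallskip\noindent\emph{Scaling.}
Replacing $u$ by $t^{2-r}u(t\,\cdot)$ shows that
\begin{equation}\label{scal}
\Lambda_{R/t}\bigl(t^rg(t\,\cdot)\bigr)=t^r\Lambda_R(g).
\end{equation}

\smallskip\noindent\emph{Harnack inequality.}
Let $M=1+\|g\|_\infty$ and $\rho=\rho[g]$. By \eqref{grad} the drift is at most
$CM^{1/r}$. Hence $\sup\rho\le C\inf\rho$ on balls of radius $M^{-1/r}$
\cite[Theorem 8.20]{GT}. Let $Q$ be a cube of side at least $1$, and center
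such a ball at a maximum point of $\rho$ in $\overline Q$. We get
\begin{equation}\label{harn}
\sup_Q\rho^\alpha\le C(1+\|g\|_\infty)^\tau\,\|\rho^\alpha\|_{L^q(Q)} .
\end{equation}

\smallskip\noindent\emph{Continuity.}
On a fixed torus, let $g_j$ be bounded in $L^\infty$ and converge weakly$^*$ to
$g$. By \eqref{grad}, the Harnack inequality and elliptic estimates, the
solutions $u_j$ of mean zero are bounded in $W^{2,s}$, and the $\rho[g_j]$ are
bounded in $W^{1,s}$, for all $s<\infty$. By uniqueness,
\begin{equation}\label{cont}
\Lambda(g_j)\to\Lambda(g),\qquad u_j\to u\ \text{ in }C^1,\qquad
\rho[g_j]\to\rho[g]\ \text{ uniformly}.
\end{equation}

\subsection{Subsolutions with compact support}

\begin{lemma}\label{flat}
For every $A\ge1$ there are $C_1\ge1$ and $c_1>0$ with the following property.
Let $D\ge1$, $R>2C_1D$ and $A^{-1}\le\lambda\le A$. Assume that $0\le g\le A$
in $\T_R$, that $g\le\lambda/2$ outside $B_D$, and that
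$\Lambda_R(g)\le\lambda$. Then there is $\varphi\in\mathcal W$, vanishing
outside $B_{C_1D}$, with
\[
\cH\varphi+g\le\lambda+C_1e^{-c_1D}.
\]
\end{lemma}

\begin{proof}
All constants depend only on $A,N,H$. By \eqref{ball}, after adding to $g$ a
bounded nonnegative multiple of $\one_{B_1}$ we may assume
$\Lambda(g)=\lambda$. Let $u$ solve \eqref{hj} with
$\max_{\overline B_D}u=0$. By \eqref{grad}, $|\nabla u|\le C_2$.

We first show that $u$ grows away from $B_D$. Fix a smooth
$\zeta_0:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
For $K\ge1$ put $\zeta=K\zeta_0((|x|-D)/K)$. Then
$|\nabla\zeta|+|\Delta\zeta|\le C$, so $\cH(c_2\zeta)\le1/(2A)$ for some
$c_2\in(0,1)$ independent of $K$. Choose $K=(2C_2+1)D/c_2$ and
$C_1\ge1+(2C_2+1)/c_2$. Then $\zeta$ is well defined on $\T_R$, and
$\cH(c_2\zeta)+g\le\lambda=\cH u+g$ outside $B_D$. By the maximum principle,
$u-c_2\zeta$ attains its minimum in $\overline B_D$, where it is at least
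$-2C_2D$. Therefore $u\ge D$ outside $B_{C_1D}$.

Now we flatten $u$. Let $c_1=1/(2AC_2^2)$ and $\delta=(e^{c_1D}-1)^{-1}$. Put
$y(s)=\delta(e^{c_1s}-1)$ for $0\le s\le D$, $y=0$ for $s\le0$, and $y=1$ for
$s\ge D$. Then $y'\le c_1(y+\delta)$. Define $\psi$ by $\psi'=1-y$ and
$\psi(D)=0$. The function $\varphi=\psi(u)$ vanishes outside $B_{C_1D}$. Since
$H(sp)\le sH(p)$ for $0\le s\le1$,
\[
\cH\varphi+g\le(1-y(u))(\lambda-g)+y'(u)|\nabla u|^2+g
\le\lambda-y(u)(\lambda-g)+\frac{y(u)+\delta}{2A}.
\]
The set $\{y(u)>0\}$ lies outside $B_D$, so $\lambda-g\ge1/(2A)$ on it. Hence
$\cH\varphi+g\le\lambda+\delta$, and it remains to enlarge $C_1$.
\end{proof}

\subsection{Reduction to bounded wells}

Lemma \ref{flat} needs pointwise bounds, whereas Theorem \ref{loc} assumes only
integral ones. For $R\ge1$, divide $\T_R$ into congruent cubes $Q$ with side in
$[1,2]$.

\begin{lemma}\label{reg}
There is $C_0\ge1$, independent of $R$, such that for every
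$g\in L^\infty_+(\T_R)$ there is $\tilde g\in L_+^\infty(\T_R)$ with
$\Lambda(\tilde g)\ge\Lambda(g)$ and, for all $Q$,
\[
\|\tilde g\|_{L^q(Q)}=\|g\|_{L^q(Q)},\qquad
\|\tilde g\|_{L^\infty(Q)}\le C_0\|g\|_{L^q(Q)},
\]
provided that $\|g\|_{L^q(Q)}\le1$ for all $Q$.
\end{lemma}

\begin{proof}
Let $a_Q=\|g\|_{L^q(Q)}$ and $g_0=g$. With $\rho_j=\rho[g_j]$, define
$g_{j+1}=a_Q\rho_j^\alpha/\|\rho_j^\alpha\|_{L^q(Q)}$ on $Q$. The exponent
conjugate to $q$ is $\alpha+1$, so H\"older's inequality gives
$\int_Qg_{j+1}\rho_j\ge\int_Qg_j\rho_j$. Thus
$\Lambda(g_{j+1})\ge\Lambda(g_j)$ by \eqref{conv}. By \eqref{harn},
$g_{j+1}\le Ca_Q(1+\|g_j\|_\infty)^\tau$ on $Q$. As $\tau<1$, for large $j$ the
norm $\|g_j\|_\infty$ is below a constant independent of $g$ and $R$. Take
$\tilde g=g_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $\mathcal G_L=\{h:\ 0\le h\le C_0\one_{B_L},\ \int h^q\le1\}$ and
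\[
w_L^-=\sup_{h\in\mathcal G_L}\ \inf_{R\ge4L}\Lambda_R(h)\le C_0 .
\]
Apply \eqref{ball} with $a=|B_s|^{-1/q}$ and $s$ large. Since $N/q<r$, we get
$w_L^-\ge w_0>0$ for all large $L$. Let $w_L^+$ be the supremum of
$\Lambda_R(g)$ over the pairs $(R,g)$ allowed in (ii). It is nonincreasing in
$L$, and $w_L^-\le w_{L'}^+$ for $L'\ge L$. Hence
$w:=\lim_{L\to\infty}w_L^+$ satisfies $w_L^-\le w\le w_L^+$. We claim that, for
large $L$,
\begin{equation}\label{gap}
w_L^+\le w_L^-+Ce^{-cL}.
\end{equation}
This implies (i) and (ii) with a smaller $c$, because any $h\in\mathcal G_L$
can be increased within $\mathcal G_L$ until $\int h^q=1$.

Let $(R,g)$ be as in (ii), and replace $g$ by the function $\tilde g$ of Lemma
\ref{reg}. Call a cube \emph{heavy} if $C_0\|g\|_{L^q(Q)}>w_0/2$. Then
$g\le C_0$, and $g\le w_0/2$ outside the heavy cubes. The cubes meeting
$B_{L/2}(x)$ lie in $B_L(x)$. So $\int_{B_{L/2}(x)}g^q\le1$, and $B_{L/2}(x)$
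meets at most $n_0=(2C_0/w_0)^q$ heavy cubes.

Take $C_1,c_1$ from Lemma \ref{flat} with $A=\max\{C_0+1,1/w_0\}$, and put
\[
D_n=(3C_1)^{n-2n_0}\frac{L}{2C_1}.
\]
Start with one ball of radius $D_1$ around each heavy cube; we say that it
\emph{carries} that cube. We merge balls so that a ball carrying $n$ cubes
contains them and has radius $D_n$. Suppose that two balls carry $n$ and $n'$
cubes, with $n'\le n\le n_0$, and that their dilates by the factor $C_1$ meet.
Replace them by the ball of radius $D_{n+n'}\ge3C_1D_n$ concentric with the
first, and let it carry the cubes of both. It contains both balls and has
radius at most $L/2$, so $n+n'\le n_0$. After finitely many steps the heavy
cubes are covered by balls $B_{s_i}(x_i)$ with $D_1\le s_i\le L/(2C_1)$, whose
dilates $B^i=B_{C_1s_i}(x_i)$ are pairwise disjoint.

Let $\lambda=w_L^-+e^{-L}\in[A^{-1},A]$. Up to a translation, $g\one_{B^i}$
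belongs to $\mathcal G_L$. So $\Lambda_{R_i}(g\one_{B^i})\le\lambda$ for some
$R_i\ge4L$. Moreover $g\one_{B^i}\le\lambda/2$ outside $B_{s_i}(x_i)$. Lemma
\ref{flat}, applied on $\T_{R_i}$, gives a function $\varphi_i$ that vanishes
outside $B^i$, and which we can therefore regard as a function on $\T_R$. Since
$g\le\lambda/2$ outside $\bigcup_iB^i$, the sum $\varphi=\sum_i\varphi_i$
satisfies
\[
\cH\varphi+g\le\lambda+C_1e^{-c_1D_1}\quad\text{in }\T_R .
\]
As $D_1$ is a fixed multiple of $L$, \eqref{gap} follows from \eqref{conv}.
\end{proof}

\section{Solutions with prescribed mass}\label{s3}

\subsection{A min-max principle}

From now on we work on $\T$. For $g,h\in L_+^\infty(\T)$ let
$\rho_g=\rho[g-V]$ and
\[
\Phi_\mu(g)=\frac1{q\mu}\int g^q-\Lambda(g-V),\qquad
P_g(h)=\frac1{q\mu}\int h^q-\int h\rho_g .
\]
By \eqref{conv},
\begin{equation}\label{major}
\Phi_\mu(h)\le\Phi_\mu(g)+P_g(h)-P_g(g).
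\end{equation}
We use the two maps
\[
Tg=(\mu\rho_g)^\alpha,\qquad Sg=\|g\|_q\,\rho_g^\alpha/\|\rho_g^\alpha\|_q .
\]
The function $Tg$ is the unique minimizer of the convex functional $P_g$.
Hence $F(g):=\Phi_\mu(g)+P_g(Tg)-P_g(g)$ satisfies
$\Phi_\mu(Tg)\le F(g)\le\Phi_\mu(g)$. Explicitly,
\begin{equation}\label{F}
F(g)=\int g\rho_g-\Lambda(g-V)-\frac{\mu^\alpha}{\alpha+1}\int\rho_g^{\alpha+1}.
\end{equation}
H\"older's inequality and \eqref{harn} give
\begin{equation}\label{S}
P_g(Sg)\le P_g(g),\qquad\|Sg\|_q=\|g\|_q,\qquad
\|Sg\|_\infty\le C\|g\|_q(1+\|V\|_\infty+\|g\|_\infty)^\tau .
\end{equation}

If $Tg=g$, then $m=\mu\rho_g$, $\lambda=\Lambda(g-V)$ and the corresponding
solution $u$ of \eqref{hj} solve \eqref{mfg}. Here $u\in C^2$ by Schauder
theory. Testing the first equation with $m$ and the second with $u$, and using
$\lambda\ge-\|V\|_\infty$, we find
\begin{equation}\label{energy}
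\mathcal E=\mu\Phi_\mu(g),\qquad
\frac1{q\mu}\int m^{\alpha+1}=\Phi_\mu(g)+\lambda\ge\Phi_\mu(g)-\|V\|_\infty .
\end{equation}

Let $X$ be a compact metric space. A \emph{family} is a map
$\sigma:X\to L^\infty_+(\T)$ which is bounded in $L^\infty$ and continuous in
$L^q$. By \eqref{cont}, $S\sigma$ and $T\sigma$ are families too, and
$\Phi_\mu\circ\sigma$ and $F\circ\sigma$ are continuous. Fix a family
$\sigma_0$ and a closed, possibly empty, set $X_0\subset X$. Let $\Gamma$ be
the set of families equal to $\sigma_0$ on $X_0$, and let
\[
c(\mu)=\inf_{\sigma\in\Gamma}\max_X\Phi_\mu\circ\sigma .
\]
This function is nonincreasing. So it is differentiable almost everywhere on
any interval where it is finite.

\begin{proposition}\label{mm}
Assume that, for all $\mu$ in an open interval $J$,
\begin{equation}\label{geom}
c(\mu)>-\infty\qquad\text{and}\qquad
\Phi_\mu\circ\sigma_0\le c(\mu)-2\ \text{ on }X_0 .
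\end{equation}
If $c$ is differentiable at $\mu\in J$, then $T$ has a fixed point $g$ with
$\Phi_\mu(g)=c(\mu)$.
\end{proposition}

\begin{proof}
Write $c=c(\mu)$ and $\Phi=\Phi_\mu$. Let $\chi:\R\to[0,1]$ be continuous,
equal to $0$ on $(-\infty,c-2]$ and to $1$ on $[c-1,\infty)$. Put
$\hat Tg=g+\chi(\Phi(g))(Tg-g)$, and define $\hat S$ likewise. Both maps
preserve $\Gamma$. By \eqref{major} and the convexity of $P_g$, neither
increases $\Phi$.

(i) Let $\mu_j\uparrow\mu$, with
$\eps_j=\frac1{q\mu_j}-\frac1{q\mu}\in(0,1)$. Then
$\Phi_{\mu_j}(g)=\Phi(g)+\eps_j\int g^q$. By differentiability there are $K$
and $\sigma_j\in\Gamma$ with $\Phi_{\mu_j}\circ\sigma_j\le c+K\eps_j$. Hence
$\Phi\circ\sigma_j\le c+K\eps_j$, and $\int\sigma_j^q\le K+1$ wherever
$\Phi\circ\sigma_j\ge c-\eps_j$.

(ii) Replace $\sigma_j$ by $\hat S^{i}\sigma_j$, with $i=i(j)$ large. Suppose
that the new family has $\Phi\ge c-\eps_j$ at some point. Then so do all the
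previous iterates, and $\hat S$ has acted as $S$ at every step. By \eqref{S}
and $\tau<1$, we obtain $K'$ independent of $j$ such that
\begin{equation}\label{good}
\Phi\circ\sigma_j\le c+K\eps_j\ \text{ on }X,\qquad
\|\sigma_j\|_\infty\le K'\ \text{ wherever }\Phi\circ\sigma_j\ge c-\eps_j .
\end{equation}

(iii) Let $Z_j=\{z\in X:\ F(\sigma_j(z))\ge c-\eps_j\}$. Since
$\hat T\sigma_j\in\Gamma$, there is a point where
$\Phi(\hat T\sigma_j)\ge c$. At this point $\hat T=T$ and $F\circ\sigma_j\ge c$.
So $Z_j$ is not empty.

Take any $z_j\in Z_j$ and put $g_j=\sigma_j(z_j)$. By \eqref{good}, a
subsequence converges weakly$^*$ to some $g$, and
\[
P_{g_j}(g_j)-P_{g_j}(Tg_j)=\Phi(g_j)-F(g_j)\to0 .
\]
By \eqref{cont} and weak lower semicontinuity, $P_g(g)\le P_g(Tg)$. Thus
$g=Tg$. Finally $\Phi(g)=F(g)=\lim F(g_j)=c$ by \eqref{F} and \eqref{cont}.
\end{proof}

\subsection{Configurations of $k$ spikes}

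Fix $k\ge1$ and $\theta\in(0,1)$, and set
\[
d=\tfrac18\bigl\lceil(k+1)^{1/N}\bigr\rceil^{-1},\qquad \ell=\tfrac12(1-\theta)d .
\]
Choose $y_0,\dots,y_k\in\T$ at mutual distances at least $8d$. Let
\[
\phi(x)=\min\{1,(2-|x|)_+\},\qquad \zeta(x)=\frac{x}{|x|}\min\{|x|,1,(3-|x|)_+\},
\]
and put $\phi_i=\phi((\cdot-y_i)/d)$, $\zeta_i=\zeta((\cdot-y_i)/d)$. The map
$\zeta$ is $1$-Lipschitz. For a finite measure $\nu\ge0$ on $\T$ define
\[
\Psi(\nu)=\Bigl(\int\phi_i\,d\nu-\frac{\nu(\T)}{k+\theta},\ \int\zeta_i\,d\nu\Bigr)_{i=1,\dots,k}\in\R^{k(N+1)} .
\]

\begin{lemma}\label{spread}
If $\Psi(\nu)=0$, then $\nu(B)\le\nu(\T)/(k+\theta)$ for every ball $B$ of
radius $\ell$.
\end{lemma}

\begin{proof}
Normalize $\nu(\T)=k+\theta$. Then $\int\phi_i\,d\nu=1$ and
$\int(1-\sum_{i=1}^k\phi_i)\,d\nu=\theta$. So $\nu(B_{3d}(y_i))\le1+\theta$ for
$1\le i\le k$. If $B$ misses all the balls $B_{2d}(y_i)$, $1\le i\le k$, then
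$\nu(B)\le\theta$. If $B\subset B_d(y_i)$ for one of these $i$, then
$\nu(B)\le1$. Otherwise $B$ contains a point $x$ with $d\le|x-y_i|\le2d$ for
some $i\ge1$. The vector $e=\zeta_i(x)$ has length one, and
$e\cdot\zeta_i\ge1-2\ell/d=\theta$ on $B$. Therefore
\[
0=\int e\cdot\zeta_i\,d\nu\ge\theta\nu(B)-\bigl(1+\theta-\nu(B)\bigr),
\]
which gives $\nu(B)\le1$.
\end{proof}

Let $Y$ be the set of probability measures
$a_0\delta_{y_0}+\sum_{i=1}^ka_i\delta_{x_i}$, with $a_i\ge0$ and $x_i\in\T$.
It is compact and metrizable in the weak topology. The subset $Y_0$ of measures
with at most $k$ atoms is closed, and $Y\setminus Y_0$ is a smooth manifold of
dimension $k(N+1)$.

Let $L\ge L_0$, take $G$ from Theorem \ref{loc}, and put $\delta=e^{-cL}$. For
$t\ge L/\ell$ (so that $t\ge4L$) and $\nu\in Y$, set
\[
G_t=t^rG(t\,\cdot),\qquad g_{t,\nu}=\bigl(k\,\nu*G_t^q\bigr)^{1/q}.
\]
The function $G_t$ vanishes outside $B_\ell$, and
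$\int g_{t,\nu}^q=kt^\beta$. The map $(t,\nu)\mapsto g_{t,\nu}$ is a family
when $t$ ranges in a compact interval.

If $\nu\in Y_0$, one atom has weight at least $1/k$. Then $g_{t,\nu}$ lies
above a translate of $G_t$. By \eqref{scal} and Theorem \ref{loc}(i),
\begin{equation}\label{up}
\Lambda(g_{t,\nu})\ge t^r(w-\delta)\qquad\text{for }\nu\in Y_0 .
\end{equation}
Every $\nu\in Y$ has an atom of weight at least $1/(k+1)$. Since $G\le C_0$ and
$(\frac k{k+1})^{1/q}\ge1-\frac1k$, we get in the same way
\begin{equation}\label{up2}
\Lambda(g_{t,\nu})\ge t^r(w-\delta-C_0/k)\qquad\text{for }\nu\in Y .
\end{equation}
In the other direction, Lemma \ref{spread}, \eqref{scal} and Theorem
\ref{loc}(ii) show that, for $g\in L^\infty_+(\T)$ and $t\ge L/\ell$,
\begin{equation}\label{low}
\Psi(g^q\,dx)=0\ \text{ and }\ \int g^q\le(k+\theta)t^\beta
\quad\Longrightarrow\quad\Lambda(g)\le t^r(w+\delta).
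\end{equation}

\begin{lemma}\label{link}
\textup{(a)} Let $t\ge L/\ell$, and let $\sigma$ be a family on $Y$ equal to
$g_{t,\nu}$ on $Y_0$. Then $\Psi(\sigma^q\,dx)=0$ at some point.

\textup{(b)} Let $L/\ell\le t_-<t_+$ and $kt_-^\beta<a<kt_+^\beta$. Put
\begin{equation}\label{X}
X=[t_-,t_+]\times Y,\qquad X_0=\bigl([t_-,t_+]\times Y_0\bigr)\cup\bigl(\{t_-,t_+\}\times Y\bigr).
\end{equation}
Let $\sigma$ be a family on $X$ equal to $g_{t,\nu}$ on $X_0$. Then at some
point $\Psi(\sigma^q\,dx)=0$ and $\int\sigma^q=a$.
\end{lemma}

\begin{proof}
We prove (b). For (a), drop the variable $t$ and the last component. For
$0\le s\le1$ consider
\[
\Theta_s(t,\nu)=\Bigl(\Psi\bigl(s\,\sigma(t,\nu)^q\,dx+(1-s)\nu\bigr),\ \
s\int\sigma(t,\nu)^q+(1-s)kt^\beta-a\Bigr).
\]
The last component does not vanish for $t=t_\pm$. If $\nu\in Y_0$, the measure
inside $\Psi$ has at least the fraction $1/k$ of its mass in a ball of radius
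$\ell$. Then the first component does not vanish, by Lemma \ref{spread}. So the
zeros of the homotopy lie in a compact subset of $X\setminus X_0$. This is a
manifold of the same dimension $k(N+1)+1$ as the target. Hence the degree
modulo $2$ of $\Theta_s$ at $0$ does not depend on $s$.

Suppose $\Theta_0(t,\nu)=0$. Each of the $k$ balls $B_{2d}(y_i)$, $i\ge1$,
contains an atom of $\nu$, and there are at most $k$ atoms other than $y_0$. So
$B_{3d}(y_i)$ contains exactly one atom $x_i$, and $\zeta_i(x_i)=0$ forces
$x_i=y_i$. Thus $\Theta_0$ has exactly one zero. Near it,
\[
\Theta_0=\Bigl(\bigl(a_i-\tfrac1{k+\theta},\ a_i(x_i-y_i)/d\bigr)_{i=1,\dots,k},\ kt^\beta-a\Bigr),
\]
so this zero is non-degenerate. The degree is $1$, and $\Theta_1$ has a zero.
\end{proof}

\subsection{The supercritical case}\label{super}

\begin{proof}[Proof of Theorem \ref{main}\,(1)(i)]
Here $0<r-\beta=N-r/\alpha<N$. Fix $A>1$, $J=(A^{-1},A)$ and $\theta=1/2$. For
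$\mu\in J$ the function $t\mapsto\frac k{q\mu}t^\beta-wt^r$ attains its maximum
$e_k(\mu)$ at
\[
t_k=\Bigl(\frac{\beta k}{qrw\mu}\Bigr)^{1/(r-\beta)},\qquad\text{and}\qquad
e_k(\mu)=\frac{r-\beta}{\beta}\,w\,t_k^r .
\]
(The number $1/t_k$ is the width selected by the mass $\mu/k$.) Put
$t_\pm=M^{\pm1}k^{1/(r-\beta)}$. We choose $M=M(A)$ so large that, for all $k$
and all $\mu\in J$,
\[
t_-<t_k,\qquad 2t_k^\beta<t_+^\beta,\qquad
\frac k{q\mu}t_-^\beta\le e_k(\mu),\qquad
\frac k{q\mu}t_+^\beta\le\frac w2t_+^r .
\]
Take $L=\ell t_-$. It is comparable to $k^{\frac1{r-\beta}-\frac1N}$, a
positive power of $k$. Hence $L\ge L_0$ and $\delta t_+^r\le1$ for large $k$.

Define $\Gamma$ by \eqref{X} and $\sigma_0=g_{t,\nu}$, and call $c_k(\mu)$ the
min-max value. For large $k$,
\[
\Phi_\mu\circ\sigma_0\le e_k(\mu)+1+\|V\|_\infty\quad\text{on }X_0 .
\]
Indeed, this follows from \eqref{up} if $\nu\in Y_0$, from
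$\Lambda(g_{t,\nu})\ge0$ if $t=t_-$, and from \eqref{up2} if $t=t_+$. On the
other hand, Lemma \ref{link}(b) with $a=(k+\theta)t_k^\beta$ and \eqref{low}
give
\begin{equation}\label{level}
c_k(\mu)\ge e_k(\mu)+\frac{t_k^\beta}{2q\mu}-1-\|V\|_\infty .
\end{equation}
Since $\beta>0$, we have $t_k^\beta\to\infty$ uniformly in $J$. So
\eqref{geom} holds for all $k\ge k_0(A)$, and $c_k\to\infty$ uniformly in $J$.

At almost every $\mu\in J$ all the functions $c_k$ are differentiable. For such
$\mu$, Proposition \ref{mm} and \eqref{energy} give the required solutions. We
conclude by letting $A\to\infty$ along the integers.
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Here $\beta=r$. Put $\mu_0=1/(qw)$. By Proposition \ref{mm}, it is enough to
obtain \eqref{geom} on each open interval $J$ whose closure lies in
$(k\mu_0,(k+1)\mu_0)$ for some integer $k\ge0$. Choose $\theta$ close to $1$
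and $L$ large, so that
\[
\frac k{q\mu}<w-\delta<w+\delta<\frac{k+\theta}{q\mu}\qquad\text{for }\mu\in\overline J .
\]

Let $k\ge1$ and $\Psi(g^q\,dx)=0$. Apply \eqref{low} with
$t^r=\max\{(L/\ell)^r,\frac1{k+\theta}\int g^q\}$. This gives
\[
\Phi_\mu(g)\ge-b,\qquad b:=(L/\ell)^r(w+\delta)+\|V\|_\infty .
\]
Take $X=Y$, $X_0=Y_0$ and $\sigma_0(\nu)=g_{t,\nu}$, where now $t\ge L/\ell$ is
fixed. By Lemma \ref{link}(a), $c(\mu)\ge-b$ whatever $t$ is. By \eqref{up},
\[
\Phi_\mu\circ\sigma_0\le t^r\Bigl(\frac k{q\mu}-w+\delta\Bigr)+\|V\|_\infty\quad\text{on }X_0,
\]
which is less than $-b-2$ for large $t$, uniformly in $J$.

If $k=0$, use \eqref{scal} and Theorem \ref{loc}(ii) with
$t^r=\max\{(4L)^r,\int g^q\}$. They show that $\Phi_\mu$ is bounded from below.
We then take for $X$ a single point and $X_0=\emptyset$.
\end{proof}

\section{Every mass for the quadratic Hamiltonian}\label{s4}

Let $H(p)=|p|^2/2$, so that $r=2$, and let $N\alpha>2$. We keep the min-max of
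Section \ref{super}, with $A$ and $k\ge k_0(A)$ fixed. Let $n=k(N+1)+1$ be the
dimension of $X\setminus X_0$.

Now $\rho[g]=e^{-u}/\int e^{-u}$. So the densities in \eqref{cont} converge in
$C^1$, and \eqref{test} is an equality for $\chi=\rho[g]$. For a positive
probability density $\rho\in C^1(\T)$ let
\[
\mathcal F(\rho)=\frac12\int\frac{|\nabla\rho|^2}\rho+\int V\rho-\frac{\mu^\alpha}{\alpha+1}\int\rho^{\alpha+1}.
\]
By \eqref{test} and \eqref{F},
\begin{equation}\label{dual}
\Phi_\mu\bigl((\mu\rho)^\alpha\bigr)\le\mathcal F(\rho),\qquad F(g)=\mathcal F(\rho_g).
\end{equation}
Choose $\kappa>0$ such that
$\frac{(1+s)^{\alpha+1}}{\alpha+1}\ge\frac1{\alpha+1}+s+\kappa s^2$ for
$|s|\le\frac12$. For $\xi\in C^1(\T)$ with $|\xi|\le\frac12$, expanding the
square gives
\begin{equation}\label{taylor}
\mathcal F\bigl((1+\xi)\rho\bigr)\le\mathcal F(\rho)+l_\rho(\xi)+Q_\rho(\xi),
\end{equation}
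where
\begin{align*}
l_\rho(\xi)&=\int\nabla\rho\cdot\nabla\xi+\int\Bigl(\frac{|\nabla\rho|^2}{2\rho}+V\rho-\mu^\alpha\rho^{\alpha+1}\Bigr)\xi,\\
Q_\rho(\xi)&=\int\rho|\nabla\xi|^2-\kappa\mu^\alpha\int\rho^{\alpha+1}\xi^2 .
\end{align*}
The \emph{index} of a fixed point $g$ of $T$ is the supremum of the dimensions
of the subspaces of $C^1(\T)$ on which $Q_{\rho_g}$ is negative definite.

\begin{lemma}\label{index}
If $c_k$ is differentiable at $\mu\in J$, then $T$ has a fixed point with
$\Phi_\mu=c_k(\mu)$ and index at most $n+2$.
\end{lemma}

\begin{proof}
Suppose not. We use the notation of the proof of Proposition \ref{mm}, and
write $\rho_z=\rho_{\sigma_j(z)}$. By step (iii) of that proof, for any choice
of $z_j\in Z_j$, every subsequence of $\rho_{z_j}$ has a further subsequence
converging to the density of a fixed point at level $c$. That fixed point has
index at least $n+3$. Trigonometric polynomials are dense in $C^1$. Arguing by
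contradiction, we therefore find a finite dimensional space $\mathcal P$ of
trigonometric polynomials and $\eta>0$ with the following property: for all
large $j$ and all $z\in Z_j$, we have $Q_{\rho_z}(\xi)\le-3\eta\|\xi\|_2^2$ on
an $(n+3)$-dimensional subspace of $\mathcal P$.

Fix a large $j$. For $z\in Z_j$ and $\xi\in\mathcal P$ put
$\pi_z\xi=\xi-\int\xi\rho_z$ and
\[
\langle A_z\xi,\xi\rangle_{L^2}=Q_{\rho_z}(\pi_z\xi)+\eps_j^{-1}\,l_{\rho_z}(\pi_z\xi)^2 .
\]
The symmetric operator $A_z$ on $\mathcal P$ is continuous in $z$. Imposing the
two conditions $\int\xi\rho_z=l_{\rho_z}(\xi)=0$, we see that it has at least
$n+1$ eigenvalues $\le-3\eta$.

We claim that there is a continuous map $Z_j\ni z\mapsto\xi_z\in\mathcal P$
with $\|\xi_z\|_2=1$ and $\langle A_z\xi_z,\xi_z\rangle\le-\eta$. The set $Z_j$
is compact in the $n$-manifold $X\setminus X_0$. Choose symmetric operators
$\tilde A_z$, smooth near $Z_j$, with $\|\tilde A_z-A_z\|\le\eta/2$ on $Z_j$.
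Let $f(s)=(-2\eta-s)_+$. Near each point of $Z_j$, the kernel of
$f(\tilde A_z)$ lies in the kernel of a spectral projection of $\tilde A_z$
which is smooth in $z$ and has rank at least $n+1$. So the union of the kernels
is covered by finitely many smooth images of manifolds of dimension less than
$\dim\mathcal P$. Pick $v\in\mathcal P$ outside this union. Then
$\xi_z=f(\tilde A_z)v/\|f(\tilde A_z)v\|_2$ has the required properties.

Let $s_0>0$, depending only on $\mathcal P$, be such that
$s_0\|\xi\|_\infty\le\frac14\|\xi\|_2$ on $\mathcal P$. Let $s:Z_j\to[0,s_0]$
be continuous, with $s=s_0$ where $F\circ\sigma_j\ge c-\eps_j/2$ and $s=0$
where $F\circ\sigma_j=c-\eps_j$. Then
$\tilde\rho_z=(1+s(z)\pi_z\xi_z)\rho_z$ is a positive probability density. By
\eqref{dual}, \eqref{taylor} and the inequality
$sl\le\eps_j/4+s^2l^2/\eps_j$,
\[
\Phi\bigl((\mu\tilde\rho_z)^\alpha\bigr)\le F(\sigma_j(z))+\frac{\eps_j}4-\eta\,s(z)^2 .
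\]
By \eqref{good}, the right-hand side is less than $c$ on all of $Z_j$ once
$(K+1)\eps_j<\eta s_0^2$.

Define $\tilde\sigma=(\mu\tilde\rho_z)^\alpha$ on $Z_j$ and
$\tilde\sigma=\hat T\sigma_j$ elsewhere. The two definitions agree where
$F\circ\sigma_j=c-\eps_j$, so $\tilde\sigma\in\Gamma$. In step (iii) we saw that
$\Phi(\hat T\sigma_j)\ge c$ is possible only on $Z_j$. Hence
$\max_X\Phi\circ\tilde\sigma<c$, a contradiction.
\end{proof}

\begin{lemma}\label{bound}
Let $\mu_j\to\mu>0$, and let $g_j$ be fixed points for the masses $\mu_j$. If
their indices and the levels $\Phi_{\mu_j}(g_j)$ are bounded, then $g_j$ is
bounded in $L^\infty$.
\end{lemma}

\begin{proof}
Let $\rho_j=\rho_{g_j}$ and $\lambda_j=\Lambda(g_j-V)$. Since $g_j=Sg_j$, by
\eqref{S} and \eqref{energy} it is enough to bound $\lambda_j$ from above.
Suppose that $\lambda_j\to\infty$ along a subsequence. Then
$\int\rho_j^{\alpha+1}\le C\lambda_j$ by \eqref{energy}. Testing \eqref{nls}
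with $\xi^2v$ gives
\[
\int v^{2\alpha+2}\xi^2=2\int|\nabla(\xi v)|^2-2\int v^2|\nabla\xi|^2+\int(\lambda+V)v^2\xi^2 .
\]
With $v^2=\mu_j\rho_j$ we deduce
\begin{equation}\label{Qneg}
Q_{\rho_j}(\xi)\le(1+2\kappa)\int\rho_j|\nabla\xi|^2-\kappa(\lambda_j-\|V\|_\infty)\int\rho_j\xi^2 .
\end{equation}

As $N\alpha>2$, we can choose $h_j\to0$ with $1/h_j\in3\mathbb N$,
$\lambda_jh_j^2\to\infty$ and $\lambda_jh_j^{N\alpha}\to0$. Divide $\T$ into
cubes of side $h_j$. By H\"older's inequality, the integral of $\rho_j$ over
any one of them is at most $C(\lambda_jh_j^{N\alpha})^{1/(\alpha+1)}\to0$. Sort
the cubes into $3^N$ classes according to their position modulo $3$. The cubes
of a class have disjoint concentric doubles, and one class has $\rho_j$-mass at
least $3^{-N}$.

Let $i_0$ be any positive integer. For large $j$ we can split this class into
$i_0$ groups, each of $\rho_j$-mass at least $3^{-N}/(2i_0)$. Let $\xi_i$ be
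smooth, equal to $1$ on the cubes of the $i$-th group and supported in their
doubles, with $|\nabla\xi_i|\le C/h_j$. By \eqref{Qneg},
$Q_{\rho_j}(\xi_i)<0$ for large $j$. The supports are disjoint, so the index is
at least $i_0$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)(ii)]
Given $\mu>0$, choose $A$ with $\mu\in J$, and let $k\ge k_0(A)$. Take points
$\mu_j\to\mu$ at which $c_k$ is differentiable, and let $g_j$ be given by Lemma
\ref{index}. The levels $c_k(\mu_j)$ are bounded, because $c_k$ is monotone and
finite on $J$. By Lemma \ref{bound}, a subsequence of $g_j$ converges
weakly$^*$ to some $g$. By \eqref{cont}, $g_j=(\mu_j\rho_{g_j})^\alpha$
converges uniformly to $(\mu\rho_g)^\alpha$. So $g$ is a fixed point for the
mass $\mu$, and $\Phi_\mu(g)\ge\inf_Jc_k$. By \eqref{level} this bound tends to
infinity with $k$, and \eqref{energy} completes the proof.
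\end{proof}

\appendix
\section{The gradient bound}\label{app}

The facts about \eqref{hj} used above are classical; see Lions \cite{L}. We
give a proof because we need \eqref{grad} for bounded data and uniformly in
$R$.

Let $u\in\mathcal W$ solve $\cH u+g=\lambda$ on some torus. The maximum
principle gives $|\lambda|\le\|g\|_\infty$. By scaling, it is enough to bound
$\nabla u$ when $\|g\|_\infty\le1$. Suppose that such solutions $u_j$ satisfy
$M_j=\|\nabla u_j\|_\infty=|\nabla u_j(x_j)|\to\infty$. The functions
\[
v_j(y)=M_j^{\gamma-2}\bigl(u_j(x_j+M_j^{1-\gamma}y)-u_j(x_j)\bigr),\qquad y\in\R^N,
\]
satisfy $|\nabla v_j|\le1=|\nabla v_j(0)|$ and $|\cH v_j|\le2M_j^{-\gamma}$. A
subsequence converges in $C^1_{\rm loc}$ to a solution of
$\Delta v=H(\nabla v)$. Let $e=\nabla v(0)$. Then $z=e\cdot\nabla v$ solves
$\Delta z=\nabla H(\nabla v)\cdot\nabla z$ and attains its maximum $1$ at the
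origin. So $z\equiv1$, whence $\nabla v\equiv e$ and $H(e)=0$. This is
impossible, and \eqref{grad} is proved.

If $-\Delta u+sH(\nabla u)+sg$ is constant, with $0<s\le1$, we apply
\eqref{grad} to $s^{1/(\gamma-1)}u$ and obtain the same bound on $\nabla u$.
Existence for \eqref{hj} then follows from the Leray--Schauder theorem in the
space of $C^1$ functions of mean zero. The difference of two solutions solves a
linear equation with bounded drift and constant right-hand side. By the strong
maximum principle \cite[Theorem 9.6]{GT}, this difference is constant and the
two values of $\lambda$ agree.

\end{document}
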